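\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\detlb}{detlb}
\DeclareMathOperator{\dist}{dist}

\title{Hereditary Discrepancy and the $\gamma_2$ Norm:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matou\v{s}ek, Nikolov and Talwar showed that the hereditary discrepancy of a
matrix with $m$ rows and rank $r$ lies between $\gamma_2(A)/O(\log r)$ and
$O(\sqrt{\log m}\,)\cdot\gamma_2(A)$. We prove both bounds from first
principles, with explicit constants. For the lower bound, greedy
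Gram--Schmidt orthogonalization supplies a factorization, and we estimate it by
counting partial colorings. No determinants, volumes or singular values are
used. For the upper bound, we apply an operation of Banaszczyk to convex
functions instead of convex bodies. His inequality for Gaussian measure can
then be replaced by a pointwise comparison of two functions of one variable.
The tightness of both bounds, and the $\Omega(\log^{d-1}N)$ lower bound for
Tusn\'ady's problem, follow in a few more lines.
\end{abstract}

\section{Introduction}

\heading{Discrepancy of matrices.}
Let $A$ be a real $m\times n$ matrix. For $J\subseteq[n]:=\{1,\ldots,n\}$, let
$A_J$ consist of the columns of $A$ indexed by $J$. The \emph{discrepancy} and
the \emph{hereditary discrepancy} of $A$ are
\[
\disc A:=\min_{x\in\{-1,1\}^n}\|Ax\|_\infty,\qquad
\herdisc A:=\max_{J\subseteq[n]}\disc A_J .
\]
For a set system, these terms refer to its incidence matrix, whose rows
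correspond to the sets.

\heading{The factorization norm.}
Call a factorization $A=BC$, of any finite inner dimension, \emph{normalized}
if all columns of $C$ have Euclidean length at most~$1$. Writing $B_i$ for the
$i$th row of $B$, we set
\[
\gamma_2(A):=\inf\Bigl\{\max_i\|B_i\|_2:\ A=BC\mbox{ is normalized}\Bigr\}.
\]
Rescaling $B$ and $C$ shows that this agrees with the usual definition.

\heading{The two inequalities.}
Our subject is the main theorem of Matou\v{s}ek, Nikolov and Talwar
\cite{MNT20}, which we prove in the following form. Throughout,
$H_r:=1+\frac12+\cdots+\frac1r\le 1+\ln r$.

\begin{theorem}\label{t:main}
Every real $m\times n$ matrix $A$ of rank $r\ge1$ satisfies
\begin{align}
\gamma_2(A)&\le 5H_r\cdot\herdisc A,\label{e:lower}\\
\herdisc A&\le 5\sqrt{2\ln 2m}\cdot\gamma_2(A).\label{e:upper}
\end{align}
\end{theorem}

Since $r\le m$, and since $\gamma_2$ is the value of a semidefinite program
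\cite{LMSS07,LSS08}, the theorem yields an efficient
$O(\log^{3/2}m)$-approximation of hereditary discrepancy.

\heading{Earlier proofs.}
The proof of \eqref{e:lower} in \cite{MNT20} starts from the dual formula for
$\gamma_2$ as a weighted trace norm \cite{LSS08}. It sorts the singular values
into dyadic classes, extracts a large minor by repeated use of the
Binet--Cauchy formula, and ends with the determinant lower bound of Lov\'asz,
Spencer and Vesztergombi \cite{LSV86}. That bound in turn rests on a rounding
procedure and a volume argument. The preceding proof in \cite{NT15} used
restricted invertibility.

Inequality \eqref{e:upper} is derived in \cite{MNT20} from Banaszczyk's vector
balancing theorem \cite{Ban98}, as in work of Larsen \cite{Lar14}.
Banaszczyk's theorem carries all of the difficulty, and its original proof
goes through Ehrhard symmetrization and a delicate planar estimate; see
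\cite{BN26} for an account of the method. There are now several substitutes:
the Gram--Schmidt walk \cite{BDGL19,HSSZ24}, Aden-Ali's coupling of three
Gaussian vectors \cite{Ade26}, and an Ising model analyzed with Lorentzian
polynomials \cite{GSZ26}. One can also adapt the recent proofs of the Koml\'os
conjecture \cite{GFL26,KL26}. The elementary version, due to Karingula and
Lovett, lifts a nearly shift-invariant distribution to a larger space once for
each vector, and then pulls it back; see also \cite{Hol26}.

\heading{The present proof, and what it borrows.}
For \eqref{e:lower}, we weight the rows of $A$ and orthogonalize the columns,
always taking the one farthest from the span of those already taken. This is
the pivoted QR decomposition \cite{BG65}. Each of the $2^k$ subsets of the
first $k$ chosen columns has a short signed sum, and a count shows that the
$k$th distance must then be $O(\herdisc A/\sqrt k\,)$. A rescaling of the
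orthonormal basis gives the factorization.

The row weights are the separation step of the duality in \cite{LSS08}.
Orthogonal decompositions by scale were used for this problem in
\cite{NTZ13}. Estimates close to our Lemma~\ref{l:count} have been obtained
from volumes, both in discrepancy theory \cite{LSV86,Lar17} and in the
analysis of greedy approximation \cite{LS24}. Bounding a Gaussian sum one
Gram--Schmidt coordinate at a time is a standard device for lattices.

For \eqref{e:upper}, we show that every nonnegative convex function is, at
some signed sum, no larger than its Gaussian average (Theorem~\ref{t:convex}).
This statement is known. Ercan \cite{Erc26} deduces it from Banaszczyk's
theorem, and he obtains a better constant by rearrangements inside the
epigraph of the function. It also follows from \cite{Ade26}. Our induction is
Banaszczyk's, and we apply his operation on convex sets to all sublevel sets
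of the function at once. The simplification is that the required inequality
then holds on every line separately, where it is elementary
(Lemma~\ref{l:step}). We have not seen this argument, or the above proof of
\eqref{e:lower}, elsewhere. Unlike the walks of \cite{BDGL19,Ade26}, the
argument does not find the signs efficiently.

Beyond elementary linear algebra, convexity and probability, the proof of
Theorem~\ref{t:main} uses only the separation theorem for convex sets in
$\R^m$.

\heading{Tusn\'ady's problem.}
The principal application in \cite{MNT20} is the next bound. We include its
proof in Section~\ref{s:tusnady}.

\begin{theorem}\label{t:tusnady}
Fix $d\ge2$. For every $N$, there are $N$ points in $\R^d$ on which the
axis-parallel boxes induce a set system of discrepancy $\Omega(\log^{d-1}N)$.
\end{theorem}

This bound has recently been surpassed. Wei \cite{Wei26} shows that the right
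order in the plane is $\log^{3/2}N$; for higher dimensions see
\cite{Wen26,Lei26}.

\section{A property of the $\gamma_2$ norm}

We need one fact about $\gamma_2$: the maximum over the rows in its definition
can be replaced by a suitable weighted average.

\begin{lemma}\label{l:weights}
For every matrix $A$ with $m$ rows and every $\tau>1$, there are positive
numbers $p_1,\ldots,p_m$ with sum $\tau$ such that every normalized
factorization $A=BC$ satisfies
\[
\gamma_2(A)^2\le\sum_{i=1}^m p_i\|B_i\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $Z\subseteq\R^m$ be the set of the vectors $(\|B_i\|_2^2)_{i=1}^m$ arising
from normalized factorizations. It is convex, because if $A=BC=B'C'$ are
normalized and $0\le\theta\le1$, then so is
\[
A=\begin{pmatrix}\sqrt\theta\,B&\sqrt{1-\theta}\,B'\end{pmatrix}
\begin{pmatrix}\sqrt\theta\,C\\ \sqrt{1-\theta}\,C'\end{pmatrix}.
\]
By the definition of $\gamma_2$, the set $Z$ is disjoint from the open orthant
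$U:=\{y:\ y_i<\gamma_2(A)^2\mbox{ for all }i\}$. So there is $q\ne0$ with
$\langle q,y\rangle\le\langle q,z\rangle$ for all $y\in U$ and $z\in Z$.
Letting a coordinate of $y$ tend to $-\infty$ shows that $q\ge0$, and we may
assume $\sum_iq_i=1$. Letting $y$ tend to the vertex of $U$ gives
$\gamma_2(A)^2\le\langle q,z\rangle$. Now take $p_i:=q_i+(\tau-1)/m$.
\end{proof}

\section{Comparing $\gamma_2$ with hereditary discrepancy}

The two subsections below are independent of each other.

\subsection{Small hereditary discrepancy gives a good factorization}

We work first in an arbitrary Euclidean space, with norm $\|\cdot\|$. Call a
finite family of vectors \emph{$D$-balanced} if each of its subfamilies has a
signed sum of norm at most $D$. The first lemma says that a balanced family
cannot keep moving far from its own span.

\begin{lemma}\label{l:count}
Let $u_1,\ldots,u_k$ be $D$-balanced, and suppose that each $u_l$ has distance
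at least $\rho>0$ from the span of $u_1,\ldots,u_{l-1}$. Then
$k\rho^2\le20D^2$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_k$ be the Gram--Schmidt orthonormalization of
$u_1,\ldots,u_k$. Put $u(x):=\sum_lx_lu_l$ and $w(t):=4^{-4t^2/\rho^2}$, and
consider
\[
S:=\sum_{x\in\{-1,0,1\}^k}w\bigl(\|u(x)\|\bigr)
=\sum_{x\in\{-1,0,1\}^k}\ \prod_{l=1}^k w\bigl(\langle u(x),e_l\rangle\bigr).
\]
Each of the $2^k$ subsets of $[k]$ is the support of some $x$ with
$\|u(x)\|\le D$. Hence $S\ge2^kw(D)$.

On the other hand, $\langle u(x),e_l\rangle$ depends only on
$x_l,\ldots,x_k$, and the coefficient of $x_l$ is at least $\rho$. When
$x_{l+1},\ldots,x_k$ are fixed, at most one of the three choices of $x_l$ puts
this coordinate in $(-\rho/2,\rho/2)$. So the three values of the $l$th factor
add up to at most $1+\frac14+\frac14$. Summing over $x_1$, then over $x_2$,
and so on, we get $S\le(3/2)^k$.

Together these bounds give $(4/3)^k\le4^{4D^2/\rho^2}$. The lemma follows
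because $4\le(4/3)^5$.
\end{proof}

\begin{lemma}\label{l:greedy}
Let $a_1,\ldots,a_n$ be $D$-balanced and span a space of dimension $r\ge1$.
Then there are vectors $b_1,\ldots,b_r$ and numbers $c_{lj}$ such that
\[
a_j=\sum_{l=1}^rc_{lj}b_l\quad\mbox{and}\quad\sum_{l=1}^rc_{lj}^2\le1
\quad\mbox{for all }j,\qquad\quad
\sum_{l=1}^r\|b_l\|^2\le20D^2H_r^2 .
\]
\end{lemma}

\begin{proof}
For $k=1,\ldots,r$, choose $u_k$ among the $a_j$ as far as possible from
$V_{k-1}:=\mathrm{span}(u_1,\ldots,u_{k-1})$, and let $\rho_k$ be its distance
from $V_{k-1}$. Then $\rho_1\ge\cdots\ge\rho_r>0$, and Lemma~\ref{l:count},
applied to $u_1,\ldots,u_k$, gives
\begin{equation}\label{e:rho}
\rho_k^2\le 20D^2/k .
\end{equation}
Let $e_1,\ldots,e_r$ be the Gram--Schmidt orthonormalization of
$u_1,\ldots,u_r$. By the greedy choice, every $a_j$ satisfies
\[
\sum_{l=1}^r l\,\langle a_j,e_l\rangle^2
=\sum_{k=1}^r\sum_{l=k}^r\langle a_j,e_l\rangle^2
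=\sum_{k=1}^r\dist(a_j,V_{k-1})^2
\le\sum_{k=1}^r\rho_k^2\le20D^2H_r=:M .
\]
Take $b_l:=\sqrt{M/l}\;e_l$ and $c_{lj}:=\sqrt{l/M}\,\langle a_j,e_l\rangle$.
The conditions on the $c_{lj}$ hold, and $\sum_l\|b_l\|^2=MH_r$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{e:lower}]
Take the weights of Lemma~\ref{l:weights} with $\tau=\frac54$, and equip
$\R^m$ with the Euclidean norm $\|y\|^2:=\sum_ip_iy_i^2$. Since
$\|y\|^2\le\frac54\|y\|_\infty^2$, the columns of $A$ are $D$-balanced with
$D^2=\frac54(\herdisc A)^2$. Lemma~\ref{l:greedy} provides a normalized
factorization $A=BC$, where $B$ has columns $b_1,\ldots,b_r$ and
$C=(c_{lj})$. Therefore
\[
\gamma_2(A)^2\le\sum_{i=1}^mp_i\|B_i\|_2^2=\sum_{l=1}^r\|b_l\|^2
\le25H_r^2(\herdisc A)^2.\qedhere
\]
\end{proof}

\heading{Remark on determinants.}
In \cite{MNT20}, inequality \eqref{e:lower} is obtained from a bound in terms
of $L:=\detlb A$, the maximum of $|\det A'|^{1/k}$ over all $k$ and all
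$k\times k$ submatrices $A'$ of $A$. The greedy factorization recovers that
bound too. If $J$ indexes the first $k$ chosen columns, then the Binet--Cauchy
formula for their Gram determinant gives
\[
\rho_k^{2k}\le(\rho_1\cdots\rho_k)^2
=\sum_{|I|=k}(\det A_{I,J})^2\prod_{i\in I}p_i\le L^{2k}\tau^k/k!\,.
\]
Thus $\rho_k^2\le e\tau L^2/k$. Using this in place of \eqref{e:rho} and
letting $\tau\to1$, we find $\gamma_2(A)\le\sqrt e\,H_r\detlb A$.

\subsection{A good factorization gives small discrepancy}

Let $G$ be a random vector in $\R^k$ whose coordinates are independent normal
variables with mean $0$ and standard deviation $5$. We will deduce
\eqref{e:upper} from the following theorem.

\begin{theorem}\label{t:convex}
Let $v_1,\ldots,v_n\in\R^k$ have Euclidean length at most $1$, and let
$f\colon\R^k\to[0,\infty)$ be convex. Then there are signs
$x_1,\ldots,x_n\in\{-1,1\}$ with
\[
f(x_1v_1+\cdots+x_nv_n)\le\E f(G).
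\]
\end{theorem}

The plan is to absorb the vectors into the function one at a time. The function
$\min\{f(y-v),f(y+v)\}$ would absorb $v$ exactly, but it need not be convex.
We use a convex majorant of it:
\begin{equation}\label{e:fv}
f_v(y):=\min_{|t|\le2}\ \max\bigl\{f(y+(t-1)v),\ f(y+(t+1)v)\bigr\}.
\end{equation}
A sublevel set $K$ of $f$ is thereby replaced with
$\bigl((K-v)\cap(K+v)\bigr)+[-2v,2v]$, which is the set used in \cite{Ban98}.

\begin{lemma}\label{l:step}
Let $f\colon\R^k\to[0,\infty)$ be convex and let $\|v\|_2\le1$. Then
\begin{enumerate}
\item[\rm(i)] $f_v$ is convex and nonnegative;
\item[\rm(ii)] $f_v(y)\ge\min\{f(y-v),f(y+v)\}$ for every $y$;
\item[\rm(iii)] $\E f_v(G)\le\E f(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximum in \eqref{e:fv} is jointly convex in $(y,t)$, and minimizing over
$t$ preserves convexity. This gives (i). For $|t|\le2$, the interval
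$[t-1,t+1]$ contains $1$ or $-1$, and a convex function on a segment is
largest at an endpoint. This gives (ii).

For (iii) we may assume $v\ne0$. Write $G=Y+\xi v$ with $Y\perp v$. Then $\xi$
is independent of $Y$ and normal with standard deviation at least $5$. Its
density is at most $1/(5\sqrt{2\pi})<\frac1{12}$, and so
\begin{equation}\label{e:third}
\Pr\bigl[\,|\xi-c|\le2\,\bigr]\le\tfrac13\qquad\mbox{for every }c\in\R .
\end{equation}
Fix the value of $Y$, and put $\varphi(s):=f(Y+sv)$ and
$\psi(s):=f_v(Y+sv)$. It suffices to prove $\E\psi(\xi)\le\E\varphi(\xi)$.

By convexity, $\Delta(s):=\varphi(s+1)-\varphi(s-1)$ is continuous and
nondecreasing. If $\Delta$ is always positive, then $t=-1$ in \eqref{e:fv}
gives $\psi\le\varphi$. If it is always negative, then $t=1$ does the same.
So we may assume that $\varphi(c-1)=\varphi(c+1)$ for some $c$. The minimum of
$\varphi$ is then attained in $[c-1,c+1]$. Let
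$\delta:=\varphi(c+1)-\min\varphi$. We claim that
\begin{equation}\label{e:pointwise}
\psi(s)\le
\begin{cases}
\varphi(s)+\delta&\mbox{if }|s-c|\le2,\\
\varphi(s)-\delta/2&\mbox{if }|s-c|>2.
\end{cases}
\end{equation}

If $|s-c|\le2$, then $t=c-s$ gives
$\psi(s)\le\varphi(c+1)\le\varphi(s)+\delta$.

If $s>c+2$, then $t=-2$ gives
$\psi(s)\le\max\{\varphi(s-3),\varphi(s-1)\}=\varphi(s-1)$, since
$\Delta(s-2)\ge\Delta(c)=0$. Between its minimum and the point $c+1$, the
function $\varphi$ rises by $\delta$ over a distance of at most $2$. Hence its
slope to the right of $c+1$ is at least $\delta/2$, and
$\varphi(s-1)\le\varphi(s)-\delta/2$. The case $s<c-2$ is symmetric.

From \eqref{e:third} and \eqref{e:pointwise} we conclude that
\[
\E\psi(\xi)\le\E\varphi(\xi)+\tfrac13\,\delta-\tfrac23\cdot\tfrac\delta2
=\E\varphi(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
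We use induction on $n$. For $n=0$, the claim $f(0)\le\E f(G)$ is Jensen's
inequality. For $n\ge1$, part (i) of Lemma~\ref{l:step} lets us apply the
inductive hypothesis to $f_{v_n}$. We obtain a signed sum $y$ of
$v_1,\ldots,v_{n-1}$ with $f_{v_n}(y)\le\E f_{v_n}(G)$. By (ii) and (iii),
\[
\min\{f(y-v_n),f(y+v_n)\}\le f_{v_n}(y)\le\E f(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of inequality \eqref{e:upper}]
Let $A=BC$ be normalized, let $\sigma:=5\max_i\|B_i\|_2$, and let
$J\subseteq[n]$. Theorem~\ref{t:convex}, applied to the columns of $C_J$ and
to $f(y):=\|By\|_\infty$, gives $\disc A_J\le\E\|BG\|_\infty$. Each coordinate
of $BG$ is a centered normal variable with variance at most $\sigma^2$. So for
$\lambda>0$,
\[
e^{\lambda\E\|BG\|_\infty}
\le\sum_{i=1}^m\E\bigl[e^{\lambda(BG)_i}+e^{-\lambda(BG)_i}\bigr]
\le2m\,e^{\lambda^2\sigma^2/2}.
\]
The choice $\lambda=\sqrt{2\ln2m}/\sigma$ yields
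$\disc A_J\le\sigma\sqrt{2\ln2m}$. Now take the maximum over $J$ and the
infimum over factorizations.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. The order of the factor in
\eqref{e:upper} is optimal, by a variant of an example in \cite{MNT20}. If the
rows of $A$ are all the $m=2^n$ vectors of $\{-1,1\}^n$, then $\disc A=n$,
while $A=AI$ shows that $\gamma_2(A)\le\sqrt n$. The ratio is at least
$\sqrt{\log_2m}$.

\section{Initial segments and Tusn\'ady's problem}\label{s:tusnady}

Let $T_n$ be the $n\times n$ matrix whose $(i,j)$ entry is $1$ for $j\le i$
and $0$ otherwise. Its Kronecker power $T_n^{\otimes d}$ is the incidence
matrix of the boxes $[1,i_1]\times\cdots\times[1,i_d]$ on the grid $[n]^d$.
Following \cite{MNT20}, we bound $\gamma_2$ of this matrix from below. We do so
by the classical device of testing triangular truncation against Hilbert's
matrix; see Kwapie\'n and Pe{\l}czy\'nski \cite{KP70}.

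\begin{prop}\label{p:tri}
For all $n,d\ge1$ we have
$\gamma_2(T_n^{\otimes d})\ge\bigl((H_n-1)/\pi\bigr)^d$.
\end{prop}

\begin{proof}
Let $W$ be the $n\times n$ matrix with zero diagonal and $w_{ij}=1/(i-j)$ for
$i\ne j$. Its entries are Fourier coefficients of the function
$\sqrt{-1}\,(\pi-\theta)$ on $(0,2\pi)$, so Parseval's identity shows that its
operator norm is at most $\pi$ (this is Hilbert's inequality). In the
entrywise inner product,
\[
\langle T_n,W\rangle=\sum_{k=1}^{n}\frac{n-k}k=n(H_n-1).
\]
If $T_n^{\otimes d}=BC$ is normalized and $\|\cdot\|_F$ is the Frobenius norm,
then
\[
n^d(H_n-1)^d=\langle BC,W^{\otimes d}\rangle
=\langle B,W^{\otimes d}C^T\rangle
\le\pi^d\|B\|_F\|C\|_F\le\pi^dn^d\max_i\|B_i\|_2 .\qedhere
\]
\end{proof}

Alternating signs show that $\herdisc T_n=1$. So the case $d=1$ proves that
the order of the factor in \eqref{e:lower} is optimal as well.

\begin{proof}[Proof of Theorem~\ref{t:tusnady}]
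Let $n:=\lfloor N^{1/d}\rfloor$. By \eqref{e:lower} and
Proposition~\ref{p:tri},
\[
\herdisc T_n^{\otimes d}\ge\frac{(H_n-1)^d}{5\pi^dH_N}=\Omega(\log^{d-1}N).
\]
Hence some subset of $[n]^d$ has discrepancy of this order with respect to
boxes contained in $[1,n]^d$. Adding points outside $[1,n]^d$ does not affect
these boxes, and brings the number of points up to~$N$.
\end{proof}

\begin{thebibliography}{BDGL19}
\small

\bibitem[Ade26]{Ade26}
I.~Aden-Ali. Optimal online discrepancy minimization in linear time.
arXiv:2607.04388, 2026.

\bibitem[Ban98]{Ban98}
W.~Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional
convex bodies. \emph{Random Structures Algorithms}, 12(4):351--360, 1998.

\bibitem[BDGL19]{BDGL19}
N.~Bansal, D.~Dadush, S.~Garg, and S.~Lovett. The Gram--Schmidt walk: a cure
for the Banaszczyk blues. \emph{Theory Comput.}, 15(21):1--27, 2019.

\bibitem[BG65]{BG65}
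P.~Businger and G.~H. Golub. Linear least squares solutions by Householder
transformations. \emph{Numer. Math.}, 7:269--276, 1965.

\bibitem[BN26]{BN26}
N.~Bansal and A.~Nikolov. \emph{Discrepancy Theory: An Algorithmic and
Geometric Perspective}. arXiv:2608.00140, 2026.

\bibitem[Erc26]{Erc26}
E.~Ercan. Vector balancing in convex order. arXiv:2609.38228, 2026.

\bibitem[GFL26]{GFL26}
S.~Guo, E.~X. Fang, and J.~Lu. Vector balancing via directional total
variation. arXiv:2609.11189, 2026.

\bibitem[GSZ26]{GSZ26}
H.~Guo, D.~A. Spielman, and X.~Zhang. Subgaussian vector balancing by an Ising
model. arXiv:2610.18639, 2026.

\bibitem[Hol26]{Hol26}
L.~Hollom. Proving the Koml\'os conjecture slowly. arXiv:2611.03427, 2026.

\bibitem[HSSZ24]{HSSZ24}
C.~Harshaw, F.~S\"avje, D.~A. Spielman, and P.~Zhang. Balancing covariates in
randomized experiments with the Gram--Schmidt walk design.
\emph{J. Amer. Statist. Assoc.}, 119, 2024.

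\bibitem[KL26]{KL26}
S.~R. Karingula and S.~Lovett. An elementary proof of the Koml\'os conjecture.
arXiv:2609.20979, 2026.

\bibitem[KP70]{KP70}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski. The main triangle projection in matrix
spaces and its applications. \emph{Studia Math.}, 34:43--68, 1970.

\bibitem[Lar14]{Lar14}
K.~G. Larsen. On range searching in the group model and combinatorial
discrepancy. \emph{SIAM J. Comput.}, 43(2):673--686, 2014.

\bibitem[Lar17]{Lar17}
K.~G. Larsen. Constructive discrepancy minimization with hereditary L2
guarantees. arXiv:1711.02860, 2017.

\bibitem[Lei26]{Lei26}
Y.~Lei. Tusn\'ady's problem and online two-sample thinning.
arXiv:2611.08455, 2026.

\bibitem[LMSS07]{LMSS07}
N.~Linial, S.~Mendelson, G.~Schechtman, and A.~Shraibman. Complexity measures
of sign matrices. \emph{Combinatorica}, 27(4):439--463, 2007.

\bibitem[LS24]{LS24}
Y.~Li and J.~W. Siegel. Entropy-based convergence rates of greedy algorithms.
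\emph{Math. Models Methods Appl. Sci.}, 34, 2024.

\bibitem[LS\v{S}08]{LSS08}
T.~Lee, A.~Shraibman, and R.~\v{S}palek. A direct product theorem for
discrepancy. In \emph{Proc. 23rd IEEE Conference on Computational Complexity},
pages 71--80, 2008.

\bibitem[LSV86]{LSV86}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and
matrices. \emph{European J. Combin.}, 7:151--160, 1986.

\bibitem[MNT20]{MNT20}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar. Factorization norms and hereditary
discrepancy. \emph{Int. Math. Res. Not.}, 2020(3):751--780, 2020.
arXiv:1408.1376.

\bibitem[NT15]{NT15}
A.~Nikolov and K.~Talwar. Approximating hereditary discrepancy via small width
ellipsoids. In \emph{Proc. 26th ACM-SIAM Symposium on Discrete Algorithms},
pages 324--336, 2015.

\bibitem[NTZ13]{NTZ13}
A.~Nikolov, K.~Talwar, and L.~Zhang. The geometry of differential privacy: the
sparse and approximate cases. In \emph{Proc. 45th ACM Symposium on Theory of
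Computing}, pages 351--360, 2013.

\bibitem[Wei26]{Wei26}
Z.~Wei. Tight bounds for Tusn\'ady's problem in the plane.
arXiv:2610.08130, 2026.

\bibitem[Wen26]{Wen26}
N.~Wengiel. Resolving Tusn\'ady's problem. arXiv:2611.06998, 2026.

\end{thebibliography}
\end{document}
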